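\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{d_{\bowtie}}

\title{Distances and geodesics in horospherical products:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ferragut's description of the distances, geodesics and visual boundary of a \emph{horospherical product}. In place of exponential estimates for paths avoiding horoballs, we cut a path into eight pieces and apply the four-point inequality. For $\delta$-hyperbolic factors and any admissible norm, the additive error in the distance formula is at most $12\delta$.
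\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be Gromov hyperbolic spaces with distinguished points at infinity $a_X$ and $a_Y$. The opposites of the associated Busemann functions are the height functions $h_X$ and $h_Y$, and the horospherical product is
\[
X\bowtie Y:=\{p=(p_X,p_Y)\in X\times Y\mid h_X(p_X)+h_Y(p_Y)=0\}.
\]
It carries the height $h(p):=h_X(p_X)=-h_Y(p_Y)$. Two regular trees produce a Diestel--Leader graph, two hyperbolic planes produce a Sol geometry, and one of each produces a treebolic space, see the survey \cite{Woess}.

In a Diestel--Leader graph, the distance is the sum of the distances in the factors minus the height difference. This formula is due to Bertacchi \cite[Proposition 3.1]{Ber}. Bendikov, Saloff-Coste, Salvatori and Woess \cite[Proposition 2.8]{BSSW} proved it for treebolic spaces, with a bounded error. Ferragut \cite{F1} established it in general, and deduced from it the shape of geodesics and the visual boundary. These results have since been applied to quasi-isometric rigidity \cite{F2} and to group actions \cite{CL}.

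The hard part of the formula is the lower bound. In \cite{F1} it comes from a series of estimates showing that a path which stays below a horosphere, and which may also have to reach a prescribed depth, has an exponential excess of length. Le Donne, Pallier and Xie \cite{LDPX} also use exponential estimates outside horoballs to treat Sol-type groups. They allow all left-invariant Riemannian metrics, which we do not consider here.

In this paper we prove the four main results of \cite{F1} without any estimate of this kind. The hypotheses are those of \cite{F1}: throughout, $X$ and $Y$ are proper, geodesically complete, $\delta$-hyperbolic Busemann spaces, and $\db$ is the path metric given by an admissible norm (Definition \ref{DefDist}). We measure $\delta$ by the four-point inequality, and neighbourhoods are closed. The central result is the distance formula.

\begin{thmintro}\label{ThmDist}
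For all $p,q\in X\bowtie Y$,
\[
-12\delta\ \le\ \db(p,q)-\Big(d_X(p_X,q_X)+d_Y(p_Y,q_Y)-|h(p)-h(q)|\Big)\ \le\ 2\delta .
\]
\end{thmintro}

The error does not depend on the norm, and the case $\delta=0$ contains Bertacchi's exact formula.

Here is the idea of the lower bound. The lowest and highest points of a path divide it into three arcs. Its length is the sum of the three height differences, plus an \emph{excess} $E\ge0$. Five more cuts leave eight pieces, each of excess at most $E/6$. The Gromov product based at infinity satisfies an ultrametric inequality up to $\delta$, so it only sees the largest of these eight excesses, and not their sum. The resulting error in $d_X+d_Y$ is $4\cdot E/6+12\delta$, and the excess $E$ more than pays for the first term.

The remaining $E/3$ shows that a geodesic has bounded excess, which determines its shape. A vertical geodesic of $X\bowtie Y$ is a pair $V=(V^X,V^Y)$ of geodesic lines ending at $a_X$ and $a_Y$, travelled in opposite directions.

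\begin{thmintro}\label{ThmSeg}
Let $\alpha$ be a geodesic segment of $X\bowtie Y$ from $p$ to $q$. There are vertical geodesics $V_1$ and $V_2$, passing within $174\delta$ of $p$ and of $q$ respectively, for which at least one of the following holds:
\begin{enumerate}
\item $\alpha$ lies in the $174\delta$-neighbourhood of $V_1\cup(V_1^X,V_2^Y)\cup V_2$;
\item $\alpha$ lies in the $174\delta$-neighbourhood of $V_1\cup(V_2^X,V_1^Y)\cup V_2$.
\end{enumerate}
The first holds if $h(q)-h(p)>7\delta$, and the second holds if $h(p)-h(q)>7\delta$.
\end{thmintro}

Restricting one coordinate to a vertical geodesic gives an embedded copy of the other factor. A geodesic line stays close to a single such copy.

\begin{corointro}\label{CorLines}
There is a constant $M$, depending only on $\delta$, such that every geodesic line of $X\bowtie Y$ lies in the $M$-neighbourhood of a geodesic line contained in an embedded copy of $X$ or of $Y$.
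\end{corointro}

The visual boundary $\partial_o(X\bowtie Y)$ is the set of geodesic rays issued from $o$, up to finite Hausdorff distance. Before \cite{F1}, such boundaries were studied by Troyanov \cite{Troya} for Sol and by Jones and Kelsey \cite{JK} for Diestel--Leader graphs.

\begin{thmintro}\label{ThmBd}
Every geodesic ray of $X\bowtie Y$ is at finite Hausdorff distance from a vertical ray. For every base point $o$, taking the endpoints of the two coordinates of this vertical ray defines a bijection
\[
\partial_o(X\bowtie Y)\longrightarrow
\Big(\big(\partial X\setminus\{a_X\}\big)\times\{a_Y\}\Big)\cup\Big(\{a_X\}\times\big(\partial Y\setminus\{a_Y\}\big)\Big).
\]
\end{thmintro}

Apart from the constants, these statements are Ferragut's. We also take from \cite{F1} the relative distance, the splitting of a geodesic at its extreme heights, and the passage from segments to rays and lines through coarse monotonicity. The Gromov product based at infinity and its chain inequality are classical, see \cite[Chapter 3]{BS} and \cite[Chapter 2]{GDLH}. The new step is the subdivision according to the excess, in Proposition \ref{PropKey}. No result of \cite{F1} is used in the proofs.

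\subsection*{Framework}

\begin{itemize}
\item Section \ref{SecContext} gathers what we need about a single hyperbolic space.
\item Section \ref{SecHoro} defines the distance on $X\bowtie Y$ and the embedded copies of the factors.
\item Section \ref{SecLength} contains the subdivision argument and the proof of Theorem \ref{ThmDist}.
\item Section \ref{SecShapes} deduces Theorem \ref{ThmSeg}, Corollary \ref{CorLines} and Theorem \ref{ThmBd}.
\end{itemize}

\section{Context}\label{SecContext}

In this section $(H,d)$ stands for either factor. Geodesics are isometric embeddings of intervals.

\subsection{Gromov hyperbolic Busemann spaces}

We call $H$ \textbf{$\delta$-hyperbolic} if for all $x,y,z,w\in H$,
\begin{equation}\label{EqFour}
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+2\delta .
\end{equation}
For geodesic spaces this is equivalent to the slim triangle condition used in \cite{F1}, up to multiplying $\delta$ by a universal constant \cite[Chapter 2]{GDLH}. The boundary $\partial H$ is the set of geodesic rays up to finite Hausdorff distance. In any metric space, two geodesic rays $R,R'$ are at finite Hausdorff distance if and only if $d(R(t),R'(t))$ is bounded.

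We use two standard facts about a proper geodesic $\delta$-hyperbolic space. The second is needed only for Corollary \ref{CorLines}.
\begin{itemize}
\item \emph{Visibility} \cite[III.H.3.1 and III.H.3.2]{BH}. Any point is joined to any boundary point by a geodesic ray, and any two distinct boundary points are joined by a geodesic line.
\item \emph{Morse lemma} \cite[Chapter 3, Theorem 3.1]{CDP}. If a map from $\R$ to the space changes distances by at most $C$, then its image lies in the $\kappa$-neighbourhood of a geodesic line, where $\kappa$ depends only on $\delta$ and $C$.
\end{itemize}

A geodesic space is \textbf{Busemann} if the distance between two affinely parametrised geodesics is a convex function. We only use that the distance to a point is then convex along geodesics. The space is \textbf{geodesically complete} if every geodesic segment extends to a geodesic line. In a proper space, geodesic rays then extend too, by the Arzel\`a--Ascoli theorem.

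\subsection{Heights and meeting heights}

Let $R$ be the ray from a base point of $H$ to the distinguished point $a\in\partial H$. The \textbf{height} is
\[
h(x):=\lim_{t\to+\infty}\big(t-d(x,R(t))\big).
\]
It is $1$-Lipschitz and concave along geodesics, and $h(R(t))=t$. We write $\Delta h(x,y):=|h(x)-h(y)|$, and we call $d_r(x,y):=d(x,y)-\Delta h(x,y)\ge0$ the \textbf{relative distance}.

\begin{defn}
The \textbf{meeting height} of $x,y\in H$ is
\begin{equation}\label{EqMeet}
c(x,y):=\frac{h(x)+h(y)+d(x,y)}{2}=\max\{h(x),h(y)\}+\frac{d_r(x,y)}{2}.
\end{equation}
\end{defn}

This is the opposite of the Gromov product based at $a$. In a tree, it is the height at which the rays from $x$ and $y$ to $a$ merge.

\begin{lemma}\label{LemChain}
For all $x,y,z\in H$ we have $c(x,z)\le\max\{c(x,y),c(y,z)\}+\delta$. Hence, for all $x_0,\dots,x_8\in H$,
\[
c(x_0,x_8)\le\max_{1\le i\le 8}c(x_{i-1},x_i)+3\delta .
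\]
\end{lemma}

\begin{proof}
Take $w=R(t)$ in \eqref{EqFour}, subtract $t$ and let $t\to+\infty$. This gives
\[
d(x,z)-h(y)\le\max\{d(x,y)-h(z),\ d(y,z)-h(x)\}+2\delta .
\]
Adding $h(x)+h(y)+h(z)$ and dividing by $2$ proves the first inequality. So deleting every other point of a chain increases the largest meeting height of consecutive points by at most $\delta$. Doing this three times proves the second inequality.
\end{proof}

\subsection{Vertical geodesics}

A \textbf{vertical geodesic} is a geodesic line $V:\R\to H$ such that $h(V(t))=t$ for all $t$. The following basic facts are as in \cite[Section 2]{F1}.

\begin{lemma}\label{LemVert}
Up to a translation of the parameter, the vertical geodesics are the geodesic lines $V$ with $V(+\infty)=a$. They cover $H$, and their endpoints $V(-\infty)$ form the set $\partial H\setminus\{a\}$.
\end{lemma}

\begin{proof}
If $V(+\infty)=a$, then $t-h(V(t))$ is convex and non-decreasing. It is bounded above because $d(V(t),R(t))$ is bounded for $t\ge0$, hence it is constant. Conversely, let $V$ be vertical. Lemma \ref{LemChain}, used twice along $V(t),V(0),R(0),R(t)$, gives $c(V(t),R(t))\le t+2\delta$ for large $t$. This means $d(V(t),R(t))\le4\delta$, so $V(+\infty)=a$. The last sentence follows from visibility and geodesic completeness.
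\end{proof}

The next lemma is one half of an estimate from \cite[Section 4.1]{F1}, with a smaller constant.

\begin{lemma}\label{LemProj}
Let $h(x)\le h(y)$ and let $V$ be a vertical geodesic through $x$. Then
\[
d\big(V(h(y)),y\big)\le d_r(x,y)+2\delta .
\]
\end{lemma}

\begin{proof}
Put $x'=V(h(y))$. Since $c(x',x)=h(y)\le c(x,y)$, Lemma \ref{LemChain} gives $c(x',y)\le c(x,y)+\delta$. By \eqref{EqMeet}, this is the claimed inequality.
\end{proof}

\section{Horospherical products}\label{SecHoro}

\subsection{Definitions}

For $p,q\in X\times Y$ we abbreviate $d_X(p_X,q_X)$ to $d_X(p,q)$, and likewise in $Y$.

\begin{defn}[\cite{F1}]\label{DefDist}
Let $N$ be a norm on $\R^2$ for which $d_N:=N(d_X,d_Y)$ is a distance on $X\times Y$. It is \textbf{admissible} if $N(1,1)=1$ and $N(s,t)\ge(s+t)/2$ for all $s,t$. Then $\db(p,q)$ is the infimum of the $d_N$-lengths of the paths from $p$ to $q$ in $X\bowtie Y$.
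\end{defn}

The normalised $\ell_r$ norms, $1\le r\le\infty$, are examples. Admissibility gives $d_X+d_Y\le2\db$. Two points $p,q\in X\bowtie Y$ have the same height difference $\Delta h(p,q)$ in both factors, so this reads
\begin{equation}\label{EqRel}
d_r(p_X,q_X)+d_r(p_Y,q_Y)\le2\big(\db(p,q)-\Delta h(p,q)\big).
\end{equation}
In particular $h$ is $1$-Lipschitz for $\db$. Since the heights in the two factors cancel, we also have
\begin{equation}\label{EqSum}
d_X(p,q)+d_Y(p,q)=2c(p_X,q_X)+2c(p_Y,q_Y).
\end{equation}
Exchanging $X$ and $Y$, together with the variables of $N$, preserves $\db$ and changes $h$ into $-h$.

The triangle inequality for $d_N$, on a product of two geodesic lines, shows that $(s,t)\mapsto N(|s|,|t|)$ is convex. This function is even in each variable, so $N$ is non-decreasing in each variable on $[0,+\infty)^2$. In particular $d_N\le\max\{d_X,d_Y\}$.

\begin{rem}
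In \cite{F1}, $d_N$ is taken to be a distance without comment, while \cite{CL} assumes monotonicity of $N$ explicitly. Suppose that one drops this requirement and still defines lengths as suprema over subdivisions. If $N(1,0)\le1$ and $N(0,1)\le1$, then $N$ lies between $\frac12\ell_1$ and $\ell_\infty$ on $[0,+\infty)^2$, and Theorem \ref{ThmDist} for $N$ follows from these two cases. If, say, $N(1,0)>1$, then no bounded error is possible in $\mathbb H^2\bowtie\mathbb H^2$, because $\db(p,q)\ge N(1,0)\,d_X(p,q)$ when $p_Y=q_Y$.
\end{rem}

\subsection{Embedded copies of the factors}

A vertical geodesic $W$ of $Y$ defines the \textbf{embedded copy} $X\bowtie W$ of $X$, namely the image of the map $x\mapsto\big(x,W(-h_X(x))\big)$. This map is $1$-Lipschitz for $d_N$, since $d_N\le\max\{d_X,d_Y\}$. Applying it to a geodesic of $X$, we get
\begin{equation}\label{EqCopy}
\db\le d_X\ \text{ on }X\bowtie W,\qquad\text{and similarly}\qquad \db\le d_Y\ \text{ on }V\bowtie Y
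\end{equation}
for any vertical geodesic $V$ of $X$. We denote by $(V,W)$ the path $t\mapsto(V(t),W(-t))$. Along it we have $\Delta h\le\db\le d_X=\Delta h$, so it is a geodesic line. These lines are the \textbf{vertical geodesics} of $X\bowtie Y$, and their upper and lower halves are the \textbf{vertical rays}.

\section{Estimates on the length of paths}\label{SecLength}

\subsection{A path through two embedded copies}

For the upper bound we use a path with two legs, of the kind used in \cite{F1} to prove connectedness.

\begin{lemma}\label{LemUpper}
For all $p,q\in X\bowtie Y$,
\[
\db(p,q)\le d_X(p,q)+d_Y(p,q)-\Delta h(p,q)+2\delta .
\]
Moreover $\frac12(d_X+d_Y)\le\db\le2(d_X+d_Y)$, and $X\bowtie Y$ is a proper geodesic space.
\end{lemma}

\begin{proof}
Assume $h(p)\le h(q)$. Take vertical geodesics $V$ through $p_X$ and $W$ through $q_Y$, and let $z=(V(h(q)),q_Y)$. Then $p,z\in V\bowtie Y$ and $z,q\in X\bowtie W$, so by \eqref{EqCopy}
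\[
\db(p,q)\le d_Y(p,q)+d_X\big(V(h(q)),q_X\big).
\]
Lemma \ref{LemProj} now gives the first claim. The last term is also at most $\Delta h(p,q)+d_X(p,q)\le2d_X(p,q)$, which gives the comparison with $d_X+d_Y$. As $X\bowtie Y$ is closed in $X\times Y$, it is therefore a proper length space, and it is geodesic by the Hopf--Rinow theorem \cite[I.3.7]{BH}.
\end{proof}

\subsection{Cutting a path into eight pieces}

\begin{propo}\label{PropKey}
Let $\gamma:[0,L]\to X\bowtie Y$ be a path from $p$ to $q$ parametrised by arclength. Assume that $f:=h\circ\gamma$ attains its minimum at $u$ and its maximum at $v$, with $u\le v$. Define the \textbf{excess} of $\gamma$ by
\[
E:=L-\big(f(0)-f(u)\big)-\big(f(v)-f(u)\big)-\big(f(v)-f(L)\big).
\]
Then $E\ge0$ and
\[
L\ \ge\ d_X(p,q)+d_Y(p,q)-\big(h(q)-h(p)\big)+\frac E3-12\delta .
\]
\end{propo}

\begin{proof}
Let $e:[0,L]\to\R$ be the continuous function with $e(0)=0$ which agrees, up to additive constants, with
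\[
t+f(t)\ \text{ on }[0,u],\qquad t-f(t)\ \text{ on }[u,v],\qquad t+f(t)\ \text{ on }[v,L].
\]
It is non-decreasing because $f$ is $1$-Lipschitz, and $e(L)=E$. Thus $E\ge0$.

Choose five times at which $e$ takes the values $E/6,2E/6,\dots,5E/6$. Together with $0,u,v,L$, they form a subdivision $0=t_0\le\dots\le t_8=L$, with repetitions allowed. Each $[t_{i-1},t_i]$ lies in one of the three intervals above, and $e$ increases by at most $E/6$ on it. Hence the points $z_i=(x_i,y_i):=\gamma(t_i)$ satisfy
\[
\db(z_{i-1},z_i)-\Delta h(z_{i-1},z_i)\le t_i-t_{i-1}-|f(t_i)-f(t_{i-1})|\le e(t_i)-e(t_{i-1})\le\frac E6 .
\]
The $x_i$ have height at most $f(v)$ in $X$, and the $y_i$ have height at most $-f(u)$ in $Y$. So \eqref{EqMeet} and \eqref{EqRel} give
\[
c(x_{i-1},x_i)\le f(v)+\frac E6,\qquad c(y_{i-1},y_i)\le-f(u)+\frac E6 .
\]
By Lemma \ref{LemChain}, the same bounds increased by $3\delta$ hold for $c(p_X,q_X)$ and $c(p_Y,q_Y)$. Therefore, by \eqref{EqSum},
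\[
d_X(p,q)+d_Y(p,q)\le2\big(f(v)-f(u)\big)+\frac{2E}3+12\delta .
\]
Finally, $2\big(f(v)-f(u)\big)=L-E+h(q)-h(p)$ by the definition of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDist}]
The upper bound is Lemma \ref{LemUpper}. Given a path of finite length $L$ between $p$ and $q$, Proposition \ref{PropKey} applies to it or to its reverse. In both cases $L\ge d_X(p,q)+d_Y(p,q)-\Delta h(p,q)-12\delta$. Taking the infimum over all such paths gives the lower bound.
\end{proof}

\section{Shapes of geodesics and visual boundary}\label{SecShapes}

In this section $\alpha=(\alpha_X,\alpha_Y)$ is a geodesic segment, ray or line of $X\bowtie Y$, and $f:=h\circ\alpha$.

\subsection{Coarse monotonicity}

\begin{defn}
Let $K\ge0$. The geodesic $\alpha$ is \textbf{$K$-ascending} on an interval $J$ if $f(t)-f(s)\ge t-s-K$ for all $s\le t$ in $J$. It is \textbf{$K$-descending} on $J$ if the same holds for $-f$. In either case it is \textbf{$K$-monotone} on $J$.
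\end{defn}

\begin{lemma}\label{LemThree}
Let $\alpha:[0,L]\to X\bowtie Y$ be a geodesic from $p$ to $q$, and assume that $f$ attains its minimum at $u$ and its maximum at $v\ge u$. Then $\alpha$ is $42\delta$-descending on $[0,u]$ and on $[v,L]$, and $42\delta$-ascending on $[u,v]$. Moreover $h(p)-h(q)\le7\delta$.
\end{lemma}

\begin{proof}
Here $L=\db(p,q)$, so Proposition \ref{PropKey} and Lemma \ref{LemUpper} give
\[
\frac E3+\Big(\Delta h(p,q)+h(p)-h(q)\Big)\le14\delta .
\]
Both terms are non-negative, hence $E\le42\delta$ and $h(p)-h(q)\le7\delta$. The function $e$ from the proof of Proposition \ref{PropKey} thus increases by at most $42\delta$ on any interval, which is the claimed monotonicity.
\end{proof}

\begin{lemma}\label{LemTrack}
Let $\alpha$ be $42\delta$-monotone on an interval $J$. There are vertical geodesics $V$ of $X$ and $W$ of $Y$ such that, for all $t\in J$,
\[
d_X\big(\alpha_X(t),V(f(t))\big)\le86\delta,\qquad d_Y\big(\alpha_Y(t),W(-f(t))\big)\le86\delta,
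\]
and consequently $\db\big(\alpha(t),(V,W)(f(t))\big)\le174\delta$. If $\alpha(J)$ has a lowest point $m$, then any $V$ through $m_X$ is suitable. If it has a highest point $n$, then any $W$ through $n_Y$ is suitable.
\end{lemma}

\begin{proof}
On $\alpha(J)$ we have $\db-\Delta h\le42\delta$, so by \eqref{EqRel} the relative distances in both factors are at most $84\delta$. If $m$ exists, Lemma \ref{LemProj} with $x=m_X$ gives the first inequality. If $n$ exists, then $n_Y$ is a lowest point of $\alpha_Y(J)$, and the same lemma gives the second.

In general, exhaust $J$ by compact intervals containing a fixed time $t_0$. The vertical geodesics obtained for these intervals pass within $86\delta$ of $\alpha_X(t_0)$ and $\alpha_Y(t_0)$, at the fixed parameters $f(t_0)$ and $-f(t_0)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to suitable $V$ and $W$. The bound on $\db$ follows from Lemma \ref{LemUpper}.
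\end{proof}

\subsection{Geodesic segments}

\begin{proof}[Proof of Theorem \ref{ThmSeg}]
Let $m=\alpha(u)$ be a lowest point and $n=\alpha(v)$ a highest point of $\alpha:[0,L]\to X\bowtie Y$. Suppose first that $u\le v$. Choose $V_1^X$ through $m_X$ and $V_2^Y$ through $n_Y$. By Lemma \ref{LemThree}, we may apply Lemma \ref{LemTrack} on each of $[0,u]$, $[u,v]$ and $[v,L]$. It provides $V_1^Y$ and $V_2^X$ such that the three arcs of $\alpha$ lie, in this order, within $174\delta$ of
\[
V_1=(V_1^X,V_1^Y),\qquad(V_1^X,V_2^Y),\qquad V_2=(V_2^X,V_2^Y).
\]
This is conclusion 1. If $v<u$, reversing $\alpha$ and exchanging the names of $V_1$ and $V_2$ gives conclusion 2. By Lemma \ref{LemThree}, the first case requires $h(p)-h(q)\le7\delta$ and the second requires $h(q)-h(p)\le7\delta$. This proves the last sentence of the theorem.
\end{proof}

\subsection{Geodesic rays and geodesic lines}

\begin{lemma}\label{LemTwo}
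A geodesic ray or line $\alpha:I\to X\bowtie Y$ is either $42\delta$-monotone, or $42\delta$-monotone on each side of a time at which $f$ attains its minimum or its maximum.
\end{lemma}

\begin{proof}
On $I\cap[-k,k]$, let $f$ attain its minimum at $u_k$ and its maximum at $v_k$. After passing to a subsequence and possibly exchanging $X$ and $Y$, we have $u_k\le v_k$, $u_k\to u$ and $v_k\to v$, with $u,v\in[-\infty,+\infty]$. By Lemma \ref{LemThree} and the continuity of $f$, the geodesic $\alpha$ is $42\delta$-descending before $u$, $42\delta$-ascending between $u$ and $v$, and $42\delta$-descending after $v$. If $u$ is finite then $f(u)=\min f$, and if $v$ is finite then $f(v)=\max f$. They are not both finite, since $f$ would then be bounded below while $\alpha$ descends on $[v,+\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLines}]
By Lemma \ref{LemTwo}, after possibly exchanging $X$ and $Y$, the line $\alpha$ is $42\delta$-monotone either on $\R$ or on each side of a lowest point. In both cases Lemma \ref{LemTrack} gives a single vertical geodesic $V$ of $X$ with $d_X\big(\alpha_X(t),V(f(t))\big)\le86\delta$ for all $t\in\R$.

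Consider the retraction $\pi(p):=(V(h(p)),p_Y)$ onto the closed subset $V\bowtie Y$. As $N$ is non-decreasing in each variable, $\pi$ does not increase lengths. Hence $V\bowtie Y$, with the restriction of $\db$, is a proper geodesic space. On it we have $d_X=\Delta h$, so Theorem \ref{ThmDist} and \eqref{EqCopy} give
\begin{equation}\label{EqRough}
d_Y-12\delta\le\db\le d_Y .
\end{equation}
By \eqref{EqFour}, this space is $13\delta$-hyperbolic.

The points $\alpha(t)$ and $\pi(\alpha(t))$ have the same $Y$-coordinate, so they lie in a common copy of $X$ and are at distance at most $86\delta$. Thus $\pi\circ\alpha:\R\to V\bowtie Y$ changes distances by at most $172\delta$. The Morse lemma in $V\bowtie Y$ completes the proof.
\end{proof}

\begin{rem}
By \eqref{EqRough}, the map $\alpha_Y$ in this proof changes distances by at most $184\delta$. So $\alpha_Y$ is uniformly close to a geodesic line of $Y$, while $\alpha_X$ is uniformly close to a vertical geodesic of $X$. This is the coordinatewise form of Corollary \ref{CorLines}, in which \cite{F1} calls $\alpha$ a $Y$-type geodesic.
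\end{rem}

\subsection{Visual boundary}

\begin{proof}[Proof of Theorem \ref{ThmBd}]
By Lemma \ref{LemTwo}, a geodesic ray $\alpha$ is eventually $42\delta$-monotone. By Lemma \ref{LemTrack}, it is at finite Hausdorff distance from a half of some vertical geodesic $(V,W)$: the upper half if it eventually ascends, the lower half otherwise. The coordinates of the upper half end at $(a_X,W(-\infty))$, and those of the lower half end at $(V(-\infty),a_Y)$. These pairs belong to the stated set by Lemma \ref{LemVert}. Since $\db$ is comparable to $d_X+d_Y$, two vertical rays are at finite Hausdorff distance exactly when they give the same pair. The map is therefore well defined and injective.

For surjectivity, it is enough by symmetry to reach a pair $(a_X,\xi)$ with $\xi\ne a_Y$. By Lemma \ref{LemVert} there is a vertical geodesic $U=(V,W)$ with $W(-\infty)=\xi$. Let $D=\db(o,U(0))$, and for $k\in\mathbb N$ let $\alpha_k$ be a geodesic from $o$ to $U(k)$. Its length is at most $k+D$ and it gains at least $k-D$ in height. As $t-h(\alpha_k(t))$ is non-decreasing, $\alpha_k$ is $2D$-ascending. By \eqref{EqRel} and Lemma \ref{LemProj} with $x=W(-k)$, every point $z$ of $\alpha_k$ with $h(z)\le k$ satisfies
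\[
d_Y\big(z_Y,W(-h(z))\big)\le4D+2\delta .
\]
A subsequence of $(\alpha_k)$ converges to a $2D$-ascending geodesic ray issued from $o$, and all points of this ray satisfy the same inequality. Its class is therefore sent to $(a_X,\xi)$.
\end{proof}

\end{document}
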